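\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\title{A finite group of rank $r$ may need a tower of $3r/2$ spheres to act freely}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcounter{step}
\newcommand{\step}{\bigskip\refstepcounter{step}\noindent Step \arabic{step}: }
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trk}{trk}
\DeclareMathOperator{\hfrk}{hfrk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Qd}{Qd}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\section{Introduction}

We begin with one definition and the main theorem. After some history we draw a corollary, state a companion theorem for infinite groups, and say what is left open.

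A {\em tower of $k$ spheres} for a discrete group $G$ is a sequence of $G$-maps between finite-dimensional $G$-CW-complexes
$$
X_k \to X_{k-1} \to \cdots \to X_1 \to X_0
$$
in which $X_0$ is contractible and each map has as homotopy fiber a sphere of dimension at least two. The tower is {\em free} if $G$ acts freely on $X_k$. The {\em tower rank} $\trk G$ is the least $k$ for which a free tower of $k$ spheres exists. As usual, $\rk G$ is the largest rank of a finite elementary abelian subgroup of $G$.

\begin{theorem}\label{main}
Let $q=p^a$ with $p$ an odd prime. Let $G$ be either $\GL_3(q)$ with $a\ge 2$, or $\SL_3(q)$ with $q\not\equiv 1 \pmod 3$. Then
$$
\rk G = 2a \qquad\text{and}\qquad \trk G = 3a .
$$
\end{theorem}

Let $\hfrk G$ be the least $k$ such that the finite group $G$ acts freely on a finite complex homotopy equivalent to a product of $k$ spheres. The rank conjecture, in the form which goes back to Benson and Carlson \cite{BC}, predicts that $\hfrk G=\rk G$. One half of it is a bound on the rank of an elementary abelian $p$-group acting freely on a given product. This was proved by Hanke \cite{Hanke} when $p$ is large compared to the dimension, and by VandeBogert \cite{V} when $p=2$.

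The other half asks for actions, and the general method for producing them is to add one sphere at a time. Given a $G$-complex, one builds an equivariant spherical fibration over it whose total space has smaller isotropy, hoping to lower the rank of the isotropy by one. Adem and Smith \cite{AS} did this for $p$-groups of rank two, and Klaus \cite{Klaus} for $p$-groups of rank three with $p$ odd. The sphere bundles of Adem, Davis and \"Unl\"u \cite{ADU} are of the same kind. So are the complexes with which \"Unl\"u and Yal\c c\i n \cite{UY} showed that every finite group acts freely and homologically trivially on a homotopy product of spheres. Davis \cite{Davis} made these last actions smooth by adding one more sphere. All of these constructions are towers.

It was known that the method can fall short by one sphere. \"Unl\"u \cite{Unlu} showed that the rank two group $\Qd(p)=(\Z/p)^2\rtimes \SL_2(p)$, $p$ odd, does not act with rank one isotropy on a finite complex homotopy equivalent to a sphere. Okay and Yal\c c\i n \cite{OY} extended this to spherical fibrations over its classifying space. Since $\Qd(p)$ is a subgroup of $\SL_3(p)$, the case $a=1$ of our lower bound is essentially theirs. This left room for the method to prove the conjecture up to an additive constant, or at least asymptotically. Theorem \ref{main} shows that it can do neither, even for simple groups.

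\begin{corollary}
For every $a\ge1$, the simple group $\SL_3(3^a)$ has rank $r=2a$, and the shortest tower of spheres on which it acts freely has length $3r/2$. In particular $\trk G-\rk G$ is unbounded on finite simple groups.
\end{corollary}

The reason is a conflict between two elementary abelian subgroups of rank $2a$. One consists of transvections and the other mostly of regular unipotent elements. Near the bottom of a tower, no sphere can shrink the isotropy in both of them, and this remains so for $a$ consecutive reductions of either one.

Adem and Smith \cite{AS} also applied their method to infinite discrete groups. There the loss is much larger.

\begin{theorem}\label{infinite}
For every odd prime $p$ and every $s\ge3$ there is a finitely generated virtually free group $\Gamma$, whose finite subgroups are $p$-groups, with
$$
s\le \rk\Gamma\le 2s-1\qquad\text{and}\qquad \trk\Gamma=\frac{s(s+1)}2-1 .
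$$
Hence $\trk \Gamma>(\rk\Gamma)^2/8$.
\end{theorem}

The lower bounds hold for spheres of any dimensions and for any attaching data, and do not require $X_k$ to be a product. They do require the equivariant maps $X_{j+1}\to X_j$. One would like the same bound for $\hfrk G$, and we have not proved it: a free action on a product of spheres need not come with equivariant projections. In particular we do not answer the question, recorded in the survey \cite{HY26}, whether $\Qd(p)$ acts freely on a homotopy product of two spheres. What we do prove is that a solution of the rank conjecture, even an asymptotic one, cannot be reached one sphere at a time.

\section{Proof of Theorem \ref{main}}

Throughout, $p$ is odd and cohomology has coefficients in $\F_p$. There are seven steps. The first three hold for any group and will be used again for Theorem \ref{infinite}. Steps \ref{group}--\ref{count} give the lower bound, and Step \ref{construct} gives the upper bound.

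\step\label{smith} Extend Smith theory and Borel's formula from spheres to sphere bundles.

\medskip
Call a pair $(Y,X)$ of finite-dimensional CW-complexes a {\em Thom pair} if $H^*(Y)$ is finite-dimensional and, for each component $Y'$ of $Y$, the module $H^*(Y',X\cap Y')$ is free over $H^*(Y')$ on one homogeneous generator. The degree of this generator is the {\em degree} of $Y'$. The exact sequence of the pair shows that
\begin{equation}\label{T}
\text{$X\cap Y'$ is empty if and only if the degree is $0$,}
\end{equation}
and that $X\cap Y'$ is connected if the degree is at least $2$.

When $Y$ is a point up to homotopy, the next lemma is due to Smith and Borel \cite[Chapter XIII]{Borel}. For spherical fibrations over classifying spaces see \cite{OY}. We include a proof in the form we need.

\begin{lemma}\label{thom}
Let $P$ be a finite $p$-group and let $(Y,X)$ be a $P$-CW-pair which is a Thom pair. For each $H\le P$ the pair $(Y^H,X^H)$ is a Thom pair. For $y\in Y^H$, let $d_y(H)$ be the degree of the component containing $y$. If $K\lhd L\le P$ with $L/K$ elementary abelian, and $y\in Y^L$, then
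\begin{equation}\label{borel}
d_y(K)-d_y(L)=\sum_H\bigl(d_y(H)-d_y(L)\bigr),
\end{equation}
where $H$ runs over the subgroups of index $p$ in $L$ which contain $K$. Every term of the sum is even and nonnegative.
\end{lemma}

\begin{proof}
We use two standard facts. First, suppose a $p$-group $E$ acts on a Thom pair $(Y,X)$ with $Y$ connected of degree $d$. The group $H^d(Y,X)=\F_p$ is the lowest nonzero one, and $E$ acts trivially on it. So a generator lifts uniquely to a class $U\in H^d_E(Y,X)$. Multiplication by $U$ is an isomorphism on $E_2$-terms of Serre spectral sequences, so $H^*_E(Y,X)$ is free over $H^*_E(Y)$ on $U$.

The second fact is the localization theorem \cite[Section III.3]{tD}. Let $E$ be elementary abelian and $H\le E$. Restriction from a finite-dimensional $E$-CW-pair to its $H$-fixed pair is an isomorphism in $E$-equivariant cohomology, once we invert the Bocksteins of those characters $E\to\F_p$ which are nonzero on $H$.

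For the first assertion, induction along a central series reduces us to the case $H=P=\Z/p$, and we may assume that $Y$ is connected. Let $R$ be $H^*(BP)$ with the polynomial generator inverted; it is one-dimensional in each degree. Localization shows that $H^*(Y^P)$ is finite-dimensional, and that $R\otimes H^*(Y^P,X^P)$ is free on one homogeneous generator over $R\otimes H^*(Y^P)$. Let $F$ be a component of $Y^P$, and put $A=H^*(F)$ and $M=H^*(F,F\cap X)$. Then $R\otimes M$ is free on one generator over $R\otimes A$. Counting dimensions in a single degree gives
$$
\dim M=\dim A\qquad\text{and}\qquad\dim M/A^{>0}M=1 .
$$
Since $A^{>0}$ is nilpotent, $M$ is generated by one homogeneous element, and by the dimension count it is free.

For the formula, pass to $K$-fixed sets, so that $K=1$ and $L=E$ is elementary abelian. For $H\le E$ let $Y_H$ be the component of $Y^H$ containing $y$. It is $E$-invariant, so the pair $(Y_H,X\cap Y_H)$ has a class $U_H$ as above. If $H\le H'$, then $U_H$ restricts to $e\,U_{H'}$ for a unique $e\in H^*_E(Y_{H'})$. Restrict $e$ to $y$ and reduce modulo nilpotent elements. This gives a polynomial $\varepsilon(H,H')$ on $E$, whose variables have cohomological degree two.

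After localizing at $H'$, the class $U_{H'}$ is a multiple of $e\,U_{H'}$, so $e$ becomes a unit. Therefore $\varepsilon(H,H')$ is a nonzero scalar times a product of linear forms, none of which vanishes on $H'$. Its cohomological degree is $d_y(H)-d_y(H')$.

Now let $H$ have index $p$ and be the kernel of the linear form $t_H$. We have
$$
\varepsilon(1,E)=\varepsilon(1,H)\,\varepsilon(H,E),
$$
and $t_H$ does not divide $\varepsilon(1,H)$. Since $H$ acts trivially on $Y_H$, the classes $U_H$ and $U_E$ are inflated from $E/H$. So $\varepsilon(H,E)$ is a scalar multiple of $t_H^{m_H}$, where $2m_H=d_y(H)-d_y(E)$. Thus $\varepsilon(1,E)$ is a scalar multiple of $\prod_H t_H^{m_H}$, and \eqref{borel} follows by taking degrees.
\end{proof}

Any two nested subgroups of $P$ are joined by a chain of normal inclusions of index $p$. So the lemma shows that $d_y(H)$ does not increase when $H$ grows, and that $d_y(H)\equiv d_y(1)\pmod 2$.

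Suppose that $P$ has exponent $p$. For $g\in P$ fixing $y$, define
$$
\chi_y(1)=d_y(1),\qquad \chi_y(g)=\frac{p\,d_y(\langle g\rangle)-d_y(1)}{p-1}\quad (g\ne1).
$$
Then for every $H\le P$ fixing $y$,
\begin{equation}\label{average}
|H|\,d_y(H)=\sum_{h\in H}\chi_y(h).
\end{equation}
This is the familiar passage from dimension functions to characters \cite{DH}. It is clear if $|H|\le p$. Otherwise $H$ has a normal subgroup $K$ with quotient $(\Z/p)^2$. If $H_0,\dots,H_p$ are the intermediate subgroups, \eqref{borel} reads $p\,d_y(H)=\sum_i d_y(H_i)-d_y(K)$. The averages of any function over these subgroups satisfy the same relation, so \eqref{average} follows by induction.

\step\label{onestep} Each sphere of a tower lowers the rank of the isotropy by at most one.

\medskip
Fix a tower $X_k\to\cdots\to X_0$ for a group $G$, and a finite subgroup $P\le G$ of exponent $p$. Say that $H\le P$ is {\em alive at stage $j$} if $X_j^H\neq\emptyset$. An element is alive if the subgroup it generates is. By Smith theory $X_0^H$ is $\F_p$-acyclic, so every $H\le P$ is alive at stage $0$ and $X_0^H$ is connected.

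Each $X_j$ is simply connected with finite-dimensional cohomology. So the mapping cylinder of $X_{j+1}\to X_j$ forms, together with $X_{j+1}$, a Thom pair of degree at least $3$. For $y\in X_j^H$ write $d_{j,y}(H)$ for the degree given by Lemma \ref{thom}. By \eqref{T}, $H$ is alive at stage $j+1$ exactly when $d_{j,y}(H)>0$ for some $y\in X_j^H$.

\begin{lemma}\label{index}
Let $j<k$, and let $K\lhd L\le P$ with $L/K$ elementary abelian. Suppose $y\in X_j^L$ and $d_{j,y}(K)>0$. Then some subgroup of $L$ which contains $K$ and has index at most $p$ is alive at stage $j+1$.
\end{lemma}

\begin{proof}
If $d_{j,y}(L)>0$, take $L$. Otherwise the left side of \eqref{borel} is positive, so some term on the right is positive.
\end{proof}

The hypothesis on $K$ always holds for $K=1$. Applying the lemma repeatedly, we find:
\begin{equation}\label{tail}
\parbox{0.8\textwidth}{if the tower is free, and an elementary abelian subgroup of $P$ of rank $\rho$ is alive at stage $j$, then $k\ge j+\rho$.}
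\end{equation}

\step\label{uniform} As long as fixed sets are connected, each sphere is described by a class function.

\medskip
Call stage $j$ {\em uniform} if $X_j^g$ is connected or empty for every $g\in P$. Stage $0$ is uniform. Suppose stage $j<k$ is uniform. Then $\chi_y(g)$ does not depend on $y$; call it $\chi_j(g)$. It takes the same value on elements which are conjugate in $G$, because a conjugating element carries one fixed pair onto the other. By \eqref{average}, the number $d_j(H)=d_{j,y}(H)$ does not depend on $y$ either. So if $H$ is alive at stage $j$, then
\begin{equation}\label{alive}
|H|\,d_j(H)=\sum_{h\in H}\chi_j(h)\ \ge\ 0,
\end{equation}
and $H$ is alive at stage $j+1$ if and only if this sum is positive.

Stage $j+1$ is again uniform unless $d_j(\langle g\rangle)=1$ for some $g$. This can only happen for an even-dimensional sphere, and the following lemma will exclude it.

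\begin{lemma}\label{connected}
Let stage $j<k$ be uniform, and let $g\neq1$ be alive at stage $j$. Then $d_j(\langle g\rangle)\ne1$ in each of the following cases.
\begin{enumerate}
\item[(a)] Some subgroup $H\le P$ is alive at stage $j$ and has $d_j(H)=0$.
\item[(b)] Some subgroup $E\cong(\Z/p)^2$ of $P$ is alive at stage $j$, and all its nontrivial elements are $G$-conjugate to $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), $d_j(1)$ is even, and hence so is $d_j(\langle g\rangle)$. In case (b), suppose $d_j(\langle g\rangle)=1$. Then $d_j$ equals $1$ on every subgroup of order $p$ in $E$. The number $d_j(E)$ is odd and at most $1$, so it equals $1$ too. Now \eqref{borel} gives $d_j(1)=1$, whereas $d_j(1)\ge3$.
\end{proof}

\step\label{group} Describe the subgroups which compete, and compute $\rk G$.

\medskip
Let $G$ be as in Theorem \ref{main}, and let $P$ be the Sylow $p$-subgroup consisting of the matrices
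$$
[x,y,z]=\begin{pmatrix}1&x&z\\0&1&y\\0&0&1\end{pmatrix},\qquad x,y,z\in\F_q .
$$
It has exponent $p$, since $(u-1)^3=0$ for $u\in P$ and $p\ge3$. A nontrivial element is a {\em transvection} if $xy=0$. Otherwise it is {\em regular}, that is, it has a single Jordan block. Each of the two kinds forms one conjugacy class of $\GL_3(q)$. The same is true in $\SL_3(q)$ when $q\not\equiv1\pmod3$, for then $\GL_3(q)$ is the product of $\SL_3(q)$ and the scalars. Put
$$
Z=\{[0,0,z]\},\qquad V=\{[0,y,z]\},\qquad W=\{[x,x,z]\}.
$$
Then $Z$ is the center of $P$ and has rank $a$, and $P/Z$ is elementary abelian of rank $2a$. The subgroups $V$ and $W$ contain $Z$ and are elementary abelian of rank $2a$. Every nontrivial element of $V$ is a transvection, and every element of $W-Z$ is regular.

A noncentral element of $P$ has centralizer of order $q^2$ in $P$, so the $p$-rank of $G$ is $2a$. For a prime $\ell\neq p$, an elementary abelian $\ell$-subgroup is diagonalizable over $\overline{\F}_q$. Its rank is therefore at most $3$, and at most $2$ in $\SL_3(q)$. Hence $\rk G=2a$.

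At a uniform stage $j$ we write $N=\chi_j(1)>0$. We write $\alpha$ and $\beta$ for the values of $\chi_j$ on transvections and on regular elements, when these are alive.

\step\label{conflict} A sphere which shrinks the isotropy in $V$ does not shrink it in $W$.

\begin{lemma}\label{key}
Let $j<k$ and suppose that stages $0,\dots,j$ are uniform. Let $Z< K\le V$ with $K\ne Z$ and $|P:K|>p^j$. Suppose that $K$ is alive at stage $j$ but not at stage $j+1$. Then every subgroup $L$ with $Z\le L\le W$ which is alive at stage $j$ is still alive at stage $j+1$.
\end{lemma}

\begin{proof}
We first find a larger subgroup than $K$ which is alive at stage $j$. Since $K$ contains $Z$, it is normal in $P$ and $P/K$ is elementary abelian. For $i<j$, the subgroup $K$ is alive at stage $i+1$, so $d_i(K)>0$. By uniformity this holds at every point of $X_i^K$. Starting from $P$, which is alive at stage $0$, apply Lemma \ref{index} $j$ times. We obtain a subgroup containing $K$, of index at most $p^j$ in $P$, which is alive at stage $j$. It is strictly larger than $K$, so it contains a subgroup $H\supset K$ with $|H:K|=p$.

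We have $d_j(K)=0$, so $N+(|K|-1)\alpha=0$ by \eqref{alive}. Hence $\alpha<0$, and since $|Z|<|K|$,
\begin{equation}\label{center}
N+(|Z|-1)\alpha>0 .
\end{equation}
Also $0\le d_j(H)\le d_j(K)=0$. Subtracting \eqref{alive} for $K$ from \eqref{alive} for $H$ shows that $\chi_j$ sums to zero over $H-K$. This set is nonempty, and $\chi_j$ is negative on transvections. So $H-K$ contains regular elements, and $\beta\ge0$. Therefore
$$
|L|\,d_j(L)=N+(|Z|-1)\alpha+(|L|-|Z|)\beta>0
$$
by \eqref{center}.
\end{proof}

\step\label{count} Count the spheres.

\medskip
Suppose the tower is free. Starting from $j=v=w=0$, we will find for successive $j$ integers $0\le v,w\le a$, with $v+w=j$, such that:
\begin{enumerate}
\item[(i)] a subgroup of $V$ is alive at stage $j$ if and only if its rank is at most $2a-v$;
\item[(ii)] some subgroup $L$ of rank $2a-w$, with $Z\le L\le W$, is alive at stage $j$;
\item[(iii)] if $v<a$ and $w<a$, then stages $0,\dots,j$ are uniform.
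\end{enumerate}
These hold for $j=0$. We stop as soon as $v=a$ or $w=a$.

Suppose they hold at stage $j$ with $v,w<a$. The action on $X_j$ is not free, so $j<k$. Choose $K$ of rank $2a-v$ with $Z<K\le V$. For a subgroup $K'\le V$ which is alive at stage $j$, \eqref{alive} reads
$$
|K'|\,d_j(K')=N+(|K'|-1)\alpha .
$$
The right side depends only on $|K'|$ and is nonnegative when $|K'|=|K|$. As $N>0$, it is positive when $|K'|<|K|$. So all subgroups of $V$ of rank less than $2a-v$ are alive at stage $j+1$, and in particular $d_j(Z)>0$. There are two cases.

{\em Case 1: $d_j(K)=0$.} Replace $v$ by $v+1$. Then (i) holds at stage $j+1$. Since $|P:K|=p^{a+v}>p^{w+v}=p^j$ for the old value of $v$, Lemma \ref{key} gives (ii) with the same $L$. Lemma \ref{connected}(a) gives (iii).

{\em Case 2: $d_j(K)>0$.} Replace $w$ by $w+1$. Then (i) holds at stage $j+1$ with the same $v$, and Lemma \ref{index} applied to $Z\le L$ gives (ii). For (iii) we may assume that the new $w$ is less than $a$. Then $L/Z$ has rank at least $2$, so $L$ contains a subgroup $(\Z/p)^2$ whose nontrivial elements are all regular. Also $K$ contains a subgroup $(\Z/p)^2$ whose nontrivial elements are all transvections. Lemma \ref{connected}(b) shows that stage $j+1$ is uniform.

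When we stop, an elementary abelian subgroup of rank $3a-j$ is alive at stage $j$. Indeed, if $v=a$ then (ii) gives one of rank $2a-w=3a-j$, and if $w=a$ then (i) gives one of rank $2a-v=3a-j$. By \eqref{tail}, $k\ge3a$.

\step\label{construct} Construct a free tower of $3a$ spheres.

\medskip
We quote two results. The first is due to Leary and Nucinkis \cite{LN}: {\em every finite group acts on a finite-dimensional contractible complex with all isotropy groups of prime power order.} The second is due to Klaus \cite[Proposition 2.7]{Klaus}; see also \cite[Theorem 3.4]{HY}.

\begin{theorem}[Klaus]\label{klaus}
Let $G$ be a finite group and $B$ a finite-dimensional $G$-CW-complex. Let $\theta$ be a class function on $G$ whose restriction to each isotropy group $H$ of $B$ is the character of a nonzero complex representation $\theta_H$. Then there are an integer $m\geq 1$ and a $G$-equivariant spherical fibration $E\to B$, with $E$ a finite-dimensional $G$-CW-complex up to $G$-homotopy, whose fiber over a point with isotropy $H$ is $H$-homotopy equivalent to $S(\theta_H^{\oplus m})$.
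\end{theorem}

Thus a subgroup $H$ fixes a point of $E$ if and only if it fixes a point of $B$ and the average of $\theta$ over $H$ is positive.

Let $X_0$ be a Leary--Nucinkis complex for $G$. We construct $X_j$ for $j\le3a$ so that every subgroup with a fixed point in $X_j$ is of one of two types:
\begin{itemize}
\item a $p$-group of order at most $p^{3a-j}$;
\item an $\ell$-group, for a prime $\ell\neq p$, whose fixed subspace in $\F_q^3$ has dimension at least $j$.
\end{itemize}
For $j\ge3$ there are no nontrivial groups of the second type. So $G$ will act freely on $X_{3a}$.

Given $X_j$ with $j<3a$, put $M=p^{3a-j}$ and $c=\max\{3-j,1\}$. Let $b$ be the Brauer character of $\F_q^3$. Define
$$
\theta(g)=\begin{cases} c\,(M-1)& g=1,\\ -c & g\neq1\text{ a $p$-element},\\ (M-1)(b(g)-j) & g\ne1\text{ a $p'$-element},\end{cases}
$$
and set $\theta=0$ on the remaining elements.

On a $p$-group $H$ of order at most $M$, the function $\theta$ is $c$ times the character obtained from $M/|H|$ copies of the regular representation by removing one trivial summand. Its average is zero exactly when $|H|=M$.

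On a nontrivial group $H$ of the second type we have $j\le2$, so $c=3-j$. There $\theta$ is $M-1$ times the character obtained from the lift of $\F_q^3$ to characteristic zero by removing $j$ trivial summands. Its average is zero exactly when $\dim(\F_q^3)^H=j$.

Theorem \ref{klaus} now provides $X_{j+1}\to X_j$. The fiber has dimension at least $3$, since $\theta(1)\ge2$. Hence $\trk G\le3a$, and Theorem \ref{main} is proved.

\begin{remark}
Steps \ref{smith}--\ref{count} use only that $X_0$ is $\F_p$-acyclic and that each map $X_{j+1}\to X_j$ gives a Thom pair of degree at least $2$. So the lower bound also holds for sequences of maps which merely look like sphere bundles in mod $p$ cohomology.

Step \ref{count} also applies to towers which are not free. It shows that a tower of $m\le2a$ spheres for $G$ has an isotropy subgroup of rank at least $2a-\lfloor m/2\rfloor$. If the induction reaches stage $m$, this follows from (i) and (ii). If it stops earlier, Lemma \ref{index} leaves rank at least $3a-m$. In other words, each of the first $a$ reductions in rank costs two spheres.
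\end{remark}

\section{Proof of Theorem \ref{infinite}}

We use Ol'shanskii's $p$-groups with small abelian subgroups \cite{Ol}, and recall his counting argument. Put $e=s(s-1)/2-1$ and choose an alternating bilinear map $\omega:\F_p^e\times\F_p^e\to\F_p^s$ at random. There are at most $p^{es}$ subspaces of dimension $s$ in $\F_p^e$. On each of them $\omega$ vanishes with probability $p^{-s^2(s-1)/2}<p^{-es}$. So we may fix $\omega$ which vanishes on none.

Let $P=\F_p^e\times\F_p^s$, with multiplication
$$
(v,z)(v',z')=\bigl(v+v',\,z+z'+\tfrac12\,\omega(v,v')\bigr).
$$
This group has exponent $p$ and order $p^n$, where $n=s(s+1)/2-1$. It has a central subgroup of rank $s$. An abelian subgroup projects to a subspace of $\F_p^e$ on which $\omega$ vanishes, so $s\le\rk P\le2s-1$.

Choose $g_0\ne1$ in $P$. Let $\Gamma$ be obtained from $P$ by adjoining, for each $g\neq1$ in $P$, a generator $t_g$ and the relation $t_gg_0t_g^{-1}=g$. This is the fundamental group of a finite graph of finite groups. Hence it is virtually free, it acts on a tree $T$ with vertex stabilizers conjugate to $P$, and all its finite subgroups are conjugate into $P$ \cite{Serre}. So $\rk\Gamma=\rk P$. All nontrivial elements of $P$ are conjugate in $\Gamma$.

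Consider a free tower of $k$ spheres for $\Gamma$. We claim that for each $j\le n-1$, stage $j$ exists and is uniform, and every subgroup of $P$ of order at most $p^{n-j}$ is alive at stage $j$. This holds for $j=0$. Suppose it holds for some $j\le n-2$. The action on $X_j$ is not free, so $j<k$. The function $\chi_j$ has a value $N>0$ at the identity and a single value $\alpha$ elsewhere. Applying \eqref{alive} to a subgroup of order $p^{n-j}$ gives
$$
N+(p^{n-j}-1)\alpha\ge0 .
$$
Hence $N+(|H|-1)\alpha>0$ whenever $|H|<p^{n-j}$, and every such $H\le P$ is alive at stage $j+1$. Since $n-j\ge2$, Lemma \ref{connected}(b) shows that stage $j+1$ is uniform. This proves the claim. In particular the action on $X_{n-1}$ is not free, so $k\ge n$.

Conversely, let $\Gamma_0$ be a free normal subgroup of finite index in $\Gamma$. The finite group $\Gamma/\Gamma_0$ acts on the graph $T/\Gamma_0$, and its isotropy groups are $p$-groups of order at most $p^n$. For $M=p^n,p^{n-1},\dots,p$ in turn, apply Theorem \ref{klaus} to the class function equal to $M-1$ at the identity and $-1$ elsewhere. As in Step \ref{construct}, each application removes the isotropy groups of order $M$, so the last total space is free. Pulling these $n$ fibrations back along the covering $T\to T/\Gamma_0$ gives a free tower of $n$ spheres for $\Gamma$. Thus $\trk\Gamma=n$. Finally, $n>(2s-1)^2/8$ for $s\ge3$. \qed

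\end{document}
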